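\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ALG}{\mathcal{A}}
\newcommand{\BS}{\mathcal{B}}
\newcommand{\Floor}[1]{\lfloor #1 \rfloor}
\newcommand{\Ceiling}[1]{\lceil #1 \rceil}

\begin{document}

\title{A Short Analysis of Binary Search with Distance-Dependent Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider searching for a target on the line when each query costs a non-decreasing function of its distance from the target.
Leng and Kempe proved that standard Binary Search is a 4-approximation for the worst-case total cost, for every such function.
We give a much shorter proof, which also improves the factor to 3.
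Its only new step is an induction of a few lines, in which the adversary retreats to the quarter of the interval farthest from the query.

We then shorten the analysis of their PTAS for polynomial costs on trees, replacing rotations of search trees by a direct simulation.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
Binary Search finds a hidden number with the fewest possible guesses in the worst case.
When the guesses are prices or transmission rates, however, their number is only part of the cost: a guess that is far off does more harm than a near miss.
Leng and Kempe \cite{LK} modeled this by charging each guess according to its distance from the correct answer.
Their first main theorem says that Binary Search, which never looks at the cost function, is within a constant factor of optimal for all symmetric monotone cost functions at once.
The purpose of this note is to give a simple proof of that theorem.

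\subsection{The Basic Setup}
An adversary hides a target $t \in \{1,\ldots,n\}$.
An algorithm queries numbers $q$ one at a time, and is told each time whether $q<t$, $q>t$, or $q=t$; the last answer ends the search.
A query costs $h(|q-t|)$, and an algorithm is judged by its total cost on the worst target.
Section~\ref{s:prelims} has the formal definitions.

\subsection{Results for the Line}
In Section~\ref{s:binary}, we prove the following.
It is Theorem~1 of \cite{LK}, with the same hypotheses, and with 3 in place of 4.

\begin{theorem}\label{t:line}
For every $n \ge 1$ and every non-decreasing cost function $h$ of the distance, standard Binary Search is a 3-approximation on the line, no matter how it chooses between two midpoints.
\end{theorem}

The difficulty is to bound the cost of an arbitrary algorithm from below.
The adversary of \cite{LK} always keeps the larger side of the query.
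The eventual target may then lie right next to an early query, so the expensive queries must be located after the search is over.
This is done there by following the endpoints of the feasible interval through distance scales of ratio 3, discarding an endpoint that was never queried, and converting to scales of ratio 4.
The largest scales need a separate case analysis.

Our adversary keeps only the quarter of the interval farthest from the query.
The query is then expensive for \emph{every} remaining target, so its cost can be counted at once, and what is left is a smaller instance of the same problem.
Quartering skips every second scale of Binary Search, which by monotonicity loses only a factor of 2.

\subsection{A Generalization to Trees}
On a tree, an incorrect query reveals the direction of the target, and its cost depends on the distance in the tree.
In Section~\ref{s:trees}, which is independent of Section~\ref{s:binary}, we give a short proof of the PTAS of \cite[Theorem~4]{LK}, in the following form.

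\begin{theorem}\label{t:tree}
Fix integers $p \ge 0$ and $r \ge 1$.
Suppose that on positive distances, the cost function is a non-decreasing polynomial of degree at most $p$.
Then a $(1+1/r)$-approximate search strategy for a tree with $n$ vertices can be found in time $O(n^{2+(2r+1)(p^2+p+2)/2} \log n)$.
\end{theorem}

The running time stated in \cite{LK} for a $(1+\epsilon)$-approximation is $O(n^{2+(1+2/\epsilon)(p^2+3p+4)/2})$.
With $r=\Ceiling{1/\epsilon}$, ours is smaller whenever $1/\epsilon$ is an integer or $\epsilon \le 2/(p+1)$.\footnote{In the second case, $\frac{2r+1}{1+2/\epsilon} < \frac{3+2/\epsilon}{1+2/\epsilon} \le \frac{p+4}{p+2} \le \frac{p^2+3p+4}{p^2+p+2}$.}
For the remaining values of $\epsilon$, we do not claim their exponent.

\subsection{Related Work}
Query costs that depend on the target were studied for specific cost functions by Karp, Koutsoupias, Papadimitriou, and Shenker \cite{KKPS} in congestion control, and by Kleinberg and Leighton \cite{KL} in pricing.
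The general model is due to Leng and Kempe \cite{LK}, whose proof is the only earlier one we know of for a constant ratio of Binary Search in this model.
They also show that the ratio is at least 2.
We keep their two easy estimates, \eqref{e:upper} and \eqref{e:half} below, and their idea of treating even and odd scales together.
The bound \eqref{e:quarter} replaces the rest of their proof.

More recently, Szyfelbein \cite{S} obtained a 2-approximation for monotone target-dependent costs on trees by rounding a linear program.
That strategy is computed from the cost function, so the result is not a guarantee for Binary Search.

Our treatment of trees follows the plan of \cite{LK}.
The $k$-cut strategies, and the insertion of centroid queries to obtain them, are due to Berendsohn and Kozma \cite{BK}, who generalized a construction of Bose et al.~\cite{BCIKL}.
Charging an inserted query to the earlier queries that it cuts off is an idea of \cite{LK}, as is the dynamic program based on sums of powers.
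Our contribution to this part is a shorter analysis, with no rotations, promotions, convex hulls, or update formulas for the sums of powers.
None of the cited results is used in our proofs.

\section{Preliminaries}\label{s:prelims}
As in \cite{LK}, costs are non-negative and a correct query is free.
Thus, $h$ is a non-decreasing function on the non-negative integers, with $h(0)=0$.

An \emph{algorithm} $\ALG$ for $\{1,\ldots,n\}$ is a deterministic rule that chooses each query from the previous answers, and eventually queries the target whenever the target is in $\{1,\ldots,n\}$.
We allow it to query any integer, even one outside this range.
This only strengthens our lower bounds, and it is convenient for induction.
We write $C_{\ALG}(t)$ for the total cost of its queries when the target is $t$, and $C(\ALG)=\max_t C_{\ALG}(t)$.
An algorithm is an \emph{$\alpha$-approximation} if its worst-case cost is at most $\alpha \cdot C(\ALG)$ for every $\ALG$.

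The \emph{feasible set} consists of the targets that agree with all answers so far.
Binary Search, denoted by $\BS$, always queries a midpoint of this set.

\section{A Factor of 3 for Standard Binary Search}\label{s:binary}
Here, we prove Theorem~\ref{t:line}.
Let $a_i = h(\Floor{n/2^i})$.
Then $a_1 \ge a_2 \ge \cdots$, and $a_i=0$ once $2^i>n$.

A midpoint of an interval with $m$ points has at most $\Floor{m/2}$ points on either side.
By induction, the $i$-th query of $\BS$ has at most $\Floor{n/2^i}$ feasible points on either side, so it costs at most $a_i$. Hence,
\begin{equation}\label{e:upper}
C(\BS) \le a_1+a_2+a_3+\cdots.
\end{equation}
We will show that every algorithm $\ALG$ for $\{1,\ldots,n\}$ satisfies
\begin{align}
C(\ALG) &\ge a_1, \label{e:half}\\
C(\ALG) &\ge a_2+a_4+a_6+\cdots. \label{e:quarter}
\end{align}
Since $a_{2j+1}\le a_{2j}$, these bounds give the theorem:
\[
C(\BS) \;\le\; a_1+2\,(a_2+a_4+a_6+\cdots) \;\le\; 3\,C(\ALG).
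\]

Let $q$ be the first query of $\ALG$.
By reflecting the line, we may assume that $q \ge \Floor{n/2}+1$.
For the target $t=1$, this query costs at least $a_1$, which proves \eqref{e:half}.

We prove \eqref{e:quarter} by induction on $n$.
For $n<4$, its right-hand side is 0.
Otherwise, let $m=\Floor{n/4}$, so that $q>2m$.
For every target in $\{1,\ldots,m\}$, the query $q$ is too high and costs at least $h(m)=a_2$.
The continuation of $\ALG$ after the answer ``too high'' is therefore an algorithm for $\{1,\ldots,m\}$.
By induction, on one of these targets, the continuation costs at least
\[
\sum_{j\ge1} h(\Floor{m/4^j}) \;=\; \sum_{j\ge1} h(\Floor{n/4^{j+1}}) \;=\; a_4+a_6+\cdots.
\]
Adding the cost of $q$ gives \eqref{e:quarter}, and completes the proof of Theorem~\ref{t:line}. \qed

\section{A PTAS for Trees}\label{s:trees}
Now the target $t$ is a vertex of a tree $T=(V,E)$ with distance function $d$.
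A query $q \in V$ costs $h(d(q,t))$.
If $q\ne t$, it reveals the component $K$ of $T-q$ containing $t$, and the feasible set $S$ becomes $S\cap K$.
In particular, feasible sets are connected.
The \emph{boundary} $\partial S$ is the set of vertices outside $S$ with a neighbor in $S$.
Since $\partial K=\{q\}$,
\begin{equation}\label{e:boundary}
\partial(S\cap K)\subseteq \{q\}\cup(\partial S\cap K).
\end{equation}
It follows that every boundary vertex of the feasible set has already been queried.

\subsection{$k$-cut Algorithms}
Following \cite{BK}, call an algorithm \emph{$k$-cut} if it queries only feasible vertices, and all of its feasible sets satisfy $|\partial S|\le k$.

\begin{lemma}\label{l:cut}
Let $r \ge 1$ be an integer and $k=2r+1$.
For every algorithm $\ALG$, there is a $k$-cut algorithm $\ALG'$ with $C_{\ALG'}(t)\le(1+1/r)\,C_{\ALG}(t)$ for all $t$.
\end{lemma}

\begin{proof}
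When its feasible set is $S$, the algorithm $\ALG'$ makes one of two kinds of query.
\begin{itemize}
\item If $|\partial S|<k$, it makes a \emph{regular} query: the first vertex of $S$ that $\ALG$ queries when run on a target in $S$.
This vertex is the same for all targets in $S$, because a query outside the connected set $S$ gives the same answer for all of them.

\item If $|\partial S|=k$, it makes an \emph{extra} query: a vertex $c \in V$ minimizing $\sum_{b\in\partial S}d(c,b)$.
Each component of $T-c$ contains at most $r$ vertices of $\partial S$, since otherwise a step into that component would lower the sum.
Also, $c\in S$, since otherwise one component would contain $S$ and at least $k-1>r$ vertices of $\partial S$.
\end{itemize}
By \eqref{e:boundary}, $\ALG'$ is $k$-cut.

Fix a target $t$, and let $R$ and $X$ be the total costs of the regular and the extra queries.
The regular queries are distinct, and $\ALG$ makes each of them on target $t$, so $R\le C_{\ALG}(t)$.

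Consider an extra query $c\ne t$, with feasible set $S$ and answer $K$.
\emph{Charge} it to the vertices of $\partial S\setminus K$, of which there are at least $r+1$.
Each of them is an earlier query of $\ALG'$ whose path to $t$ passes through $c$, so it costs at least as much as $c$.
None of them is charged again, because all later boundaries lie in $K\cup\{c\}$.
The charged queries may be regular or extra, so summing over $c$ gives $(r+1)X\le R+X$.
Hence $X\le R/r$, and $R+X\le(1+1/r)\,C_{\ALG}(t)$.
\end{proof}

\subsection{A Dynamic Program for $k$-cut Algorithms}
It remains to compute an optimal $k$-cut algorithm.
Suppose that a set $Q$ of queries has left the feasible set $S$.
Record their cost as the function $g(t)=\sum_{q\in Q}h(d(q,t))$ on $S$.
Let $F(S,g)$ be the least worst-case total cost, including $g$, over all $k$-cut ways to finish the search.
Then,
\begin{equation}\label{e:dp}
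F(S,g)=\min_{q}\ \max\Big\{g(q),\ \max_{S'}F\big(S',\,(g+h(d(q,\cdot)))|_{S'}\big)\Big\}.
\end{equation}
Here, $S'$ ranges over the components of $S-q$ (if any), and $q$ ranges over the vertices of $S$ for which all of these components satisfy $|\partial S'|\le k$.

Adding a constant to $g$ adds the same constant to $F(S,g)$, so we only store states $(S,g)$ normalized to have $\min g=0$.
We evaluate $F(V,0)$ recursively, keeping each state, its value, and its best query in a balanced search tree.
With distances precomputed, all components $S'$ for a given $q$, their boundary sizes, and their functions are found in total time $O(n)$.
If $N$ states arise, the algorithm thus takes $O(Nn^2\log (N+1))$ steps, counting arithmetic operations at unit cost as in \cite{LK}.

To bound $N$, note first that $S$ is determined by the at most $k$ directed edges entering it, so there are $O(n^k)$ choices of $S$.
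Each component of $T-S$ contains exactly one vertex $b\in\partial S$; let $Q_b$ be the set of past queries in that component.
For $q\in Q_b$ and $t\in S$, we have $d(q,t)=d(q,b)+d(b,t) \ge 1$.
Let $P$ be the polynomial agreeing with $h$ on positive distances, and expand $P(x+y)=\sum_{j=0}^p x^jP_j(y)$.
Then, with $0^0=1$,
\[
g(t)=\sum_{b\in\partial S}\sum_{j=0}^p \beta_{b,j}\,P_j(d(b,t)),
\qquad\text{where}\quad
\beta_{b,j}=\sum_{q\in Q_b}d(q,b)^j\in\{0,1,\ldots,n^{j+1}\}.
\]
Since $P_p$ is constant, the normalized function is determined by $S$ and the $\beta_{b,j}$ with $j<p$.
Therefore,
\[
N=O\big(n^k\cdot n^{kp(p+1)/2}\big)=O\big(n^{k(p^2+p+2)/2}\big).
\]
Taking $k=2r+1$ and applying Lemma~\ref{l:cut} proves Theorem~\ref{t:tree}. \qed

\begin{remark}
On the line, every algorithm becomes 2-cut when its queries outside the feasible set are skipped, so \eqref{e:dp} with $k=2$ finds an exact optimum.
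The count of states is unchanged if the two boundary vertices use different polynomials, that is, if low and high queries are priced differently.
This recovers the exact algorithm of \cite[Theorem~2]{LK}, with running time $O(n^{p^2+p+4}\log n)$, which is within their bound for $p\ge1$.
\end{remark}

\section{Conclusion}\label{s:conclusion}
We showed that the guarantee for Binary Search under distance-dependent costs follows from an adversary that repeatedly keeps the far quarter of the interval.
Together with the example in \cite{LK}, this places the worst-case approximation ratio of Binary Search between 2 and 3.
Its exact value remains open.

\end{document}
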